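# The capacity of MIMO channels with Gaussian estimation errors to within a constant, and the degrees of freedom of noncoherent MIMO-OFDM

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the capacity of every block-memoryless linear channel with Gaussian channel uncertainty to within a gap that depends only on the dimension. The channel estimate, the error covariance and the power are arbitrary. It follows that every such capacity equals $d\log P+d'\log\log P+O(1)$, with $d$ rational and $d'$ an integer. For Kronecker errors the formula has a closed form, which also gives the capacity of a multi-hop link to within a gap independent of the number of hops. We then determine the exact degrees of freedom of noncoherent MIMO-OFDM for all numbers of antennas, taps and tones. This extends the Zheng–Tse theorem to frequency-selective channels.

## 1. Introduction

Xing, Fei, Ma, Wu and Poor [1] design multi-hop MIMO transceivers for channels known only up to a Gaussian error. They maximize a lower bound on capacity because, as they note, the capacity is open even for one hop. Their solution also requires one of the two error correlation matrices to be a multiple of the identity. We study the capacity itself, with no restriction on the covariance.

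Logarithms are natural, $|\cdot|$ is the Euclidean or Frobenius norm, and $\|\cdot\|$ is the operator norm.

### 1.1 Arbitrary Gaussian uncertainty

Consider
$$Y=Hx+Z,\qquad x\in\mathbb R^l,\quad Z\sim\mathcal N(0,I_n). \tag{1}$$
The entries of $H$ are jointly Gaussian, with any mean $\bar H$ (the estimate) and any covariance, possibly singular. Both ends know this law, and neither knows the realization. The matrix $H$ and the noise are independent and are redrawn at each use. The capacity is
$$C(P)=\sup_{E|X|^2\le P}I(X;Y).$$
Complex channels, and block fading with any correlation inside a block, are special cases obtained by stacking coordinates.

**Previous results.** The standard lower bound treats the estimation error as noise [2–4]. Lapidoth and Moser [5] proved that $C=\log\log P+O(1)$ when $H$ has finite differential entropy. Their $O(1)$ term depends on the law and can be arbitrarily large when the errors are small. High-SNR exponents are also known for some singular or unbalanced laws [6–13]. To my knowledge, no approximation uniform in the law was known, nor was it known that $C(P)/\log P$ always converges.

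Let $p(y|x)$ be the Gaussian transition density of (1). Put $N=l+n$ and
$$\Lambda(P)=\log\int_{\mathbb R^n}\max_{x\in\mathbb R^l}\Big[p(y|x)\,e^{-n|x|^2/(2P)}\Big]dy .$$
This is a penalized Shtarkov integral [14]. It involves no optimization over distributions. For deterministic $H$ it equals $\frac12\log\det(I+\frac PnHH^{\mathsf T})$.

**Theorem 1.** For every Gaussian law of $H$ and every $P>0$,
$$\Lambda(P)-3N\log(6N)\le C(P)\le\Lambda(P)+n/2 .$$

**Corollary 1.** For every Gaussian law of $H$ there are a rational $d\ge0$ and an integer $d'\ge0$ such that
$$C(P)=d\log P+d'\log\log P+O(1)\qquad(P\to\infty).$$

Section 3 gives a complex $3\times3$ channel with $d=3/2$.

Now take the complex model of [1]: $H=\bar H+\Sigma^{1/2}H_W\Psi^{1/2}$, where $H_W$ and the noise have i.i.d. $\mathcal{CN}(0,1)$ entries. Normalize $\|\Sigma\|=1$. For $0\le j\le j_0=\lfloor\log_2\max(1,P\|\Psi\|)\rfloor$, put
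$$K_j=I+2^j\Sigma,\qquad \Phi_j=(I/P+2^{-j}\Psi)^{-1}.$$

**Corollary 2.** For all $\bar H$, $\Sigma$, $\Psi$ and $P$, with an absolute implied constant,
$$C(P)=\log\sum_{j=0}^{j_0}\det\big(I+K_j^{-1}\bar H\Phi_j\bar H^*\big)+O(N\log N).$$

A chain of independent hops with unrestricted relays has capacity equal to the smallest hop capacity, by the cut-set bound and decode-and-forward. Corollary 2 therefore gives the capacity of the network of [1], with errors redrawn at each use, to within a gap independent of the number of hops.

### 1.2 Frequency-selective channels

Consider $M$ transmit antennas, $R$ receive antennas, $Q$ taps and $T$ tones. Fix distinct $z_1,\dots,z_T\in\mathbb C$; in OFDM, $z_k=e^{-2\pi ik/T}$. One block is
$$Y_k=X_kH(z_k)+W_k\quad(1\le k\le T),\qquad H(z)=\sum_{q=0}^{Q-1}H_qz^q. \tag{2}$$
Here $X_k\in\mathbb C^{1\times M}$, $H_q\in\mathbb C^{M\times R}$, and the noise is i.i.d. $\mathcal{CN}(0,1)$. The taps are unknown and are redrawn in each block. Let $C(P)$ be the capacity per block under $E|X|^2\le P$. With i.i.d. Rayleigh taps, this is the Fourier case of the correlated block-fading model of Liang and Veeravalli [9].

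**Previous results** on the pre-log per block are as follows.

- For $Q=1$ it is $\max_{m\le\min(M,R)}m(T-m)$. This is due to Zheng and Tse [7], and to Ngo, Yang and Guillaud [8] for general fading laws.
- For $M=R=1$ and $Q\le T$ it is $T-Q$ [9].
- For $M=1$ and $Q\le T$ it is $\min\{T-1,R(T-Q)\}$, by Morgenshtern et al. [10]. This contradicts a MIMO conjecture in [9].
- Karzand and Zheng [11] achieve $m(T-m)$ for $m\le\min\{M,R/Q,T/(Q+1)\}$.
- Koliander et al. [12] obtain $M(T-1)$ when $MQ<T$, $R$ is large, and the antenna pairs have generic, different correlations. They leave open the case of a common correlation, of which (2) is the standard example.

For $0\le m<R$, write $m(Q-1)=f_1+\dots+f_{R-m}$ with integers $f_i$ that differ by at most one. Define
$$d_m=R(T-mQ)-\sum_{i=1}^{R-m}\big(T-m(Q+f_i)\big)^+ ,$$
and define $d_R$ by the same formula with an empty sum.

**Theorem 2.** Suppose the taps have finite second moments and finite joint differential entropy. Then, for all $M,R,Q,T\ge1$,
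$$\lim_{P\to\infty}\frac{C(P)}{\log P}=D:=\max_{0\le m\le\min(M,R)}d_m .$$

The hypothesis covers any tap estimate with any nonsingular Gaussian error. For $(M,R,Q,T)=(8,8,8,64)$ we get $D=240$, whereas pilot-based transmission gives $\max_m m(T-mQ)=128$. The natural parameter count $\max_m\min\{m(T-m),R(T-mQ)\}$ is wrong in general: for $(2,5,2,5)$ it gives $5$, while $D=4$.

We do not obtain the exact capacity at finite $P$, and the constant in Theorem 1 is not optimized.

**Ideas used from elsewhere.** The upper bound in Theorem 1 is the duality bound [5] with Shtarkov's density. Bézout's theorem was used to control entropies in [12]. Selecting one ellipsoid through each point and extrapolating a polynomial Jacobian is inspired by Katz and Rogers [15]. The converse of Theorem 2 uses the I-MMSE identity [16], in the spirit of MMSE dimension [17].

## 2. Proof of Theorem 1

Write $H=\bar H+\sum_{i=1}^{nl}w_iA_i$ with i.i.d. standard Gaussian $w_i$. Put
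$$k=n(l+1),\qquad L(x)=[A_1x,\dots,A_{nl}x,I_n],\qquad K(x)=L(x)L(x)^{\mathsf T}.$$
Then $Y=\bar Hx+L(x)W$ with $W\sim\mathcal N(0,I_k)$. For a pair $(x,y)$ define
$$v=K(x)^{-1}(y-\bar Hx),\qquad u=L(x)^{\mathsf T}v .$$
Thus
$$y=\bar Hx+L(x)u,\qquad \log p(y|x)=-\tfrac12\log\det(2\pi K(x))-\tfrac12|u|^2. \tag{3}$$

For the lower bound we draw a fictitious output $Y^*$ from the Shtarkov density and transmit the input that best explains it. The main step shows that the true output has almost as much entropy as $Y^*$.

### 2.1 A polynomial inequality

**Lemma 1.** Let $G\sim\mathcal N(0,I_\kappa)$. Let $f$ be a polynomial of degree at most $n$ with $f(G_0)=1$. Then
$$E\log^+\frac1{|f(G)|}\le n\log\Big(6+3\sqrt{2\kappa+|G_0|^2}\Big).$$

*Proof.* Write $G=G_0+e^s\theta$ with $|\theta|=1$. Given $\theta$, the density of $s$ is
$$\phi_\theta(s)\propto\exp\big(\kappa s-|G_0+e^s\theta|^2/2\big).$$
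Its maximum $b(\theta)$ is at most $\frac12\int|\phi_\theta'|$. Hence
$$Eb\le\tfrac12E\big|\kappa-|G|^2+\langle G,G_0\rangle\big|\le\tfrac12\sqrt{2\kappa+|G_0|^2}.$$

For fixed $\theta$, $f(G)$ is a product of at most $n$ factors $1-e^s/\zeta$ with $\zeta\in\mathbb C\setminus\{0\}$. Each has modulus at least $|1-e^s/|\zeta||$. For $\delta\le\frac12$ we have $\log\frac{1+\delta}{1-\delta}\le2.2\delta$. So, for every $\delta>0$, a given factor has modulus at most $\delta$ with conditional probability at most $(2+2.2b)\delta$.

Each factor therefore contributes at most $1+\log(2+2.2b)$ to the conditional expectation. Sum over the factors and apply Jensen's inequality. ∎

### 2.2 The upper bound

Put $\beta=n/(2P)$. For $a\in\mathbb R^l$ with $|a|\le1$, define
$$\ell_a(x,y)=\log p(y|x)-\beta|x|^2+\langle a,x\rangle,\qquad g_a(y)=\max_x\ell_a(x,y),$$
$$\Lambda_a=\log\int e^{g_a},\qquad q_a=e^{g_a-\Lambda_a}.$$

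Let $\mathcal E=|u|^2/2+\beta|x|^2$. By (3), $|y|\le c(1+\mathcal E)$ and $\ell_a\le c-\mathcal E/2$, where $c$ depends only on the channel and $P$. So $e^{g_a}$ decays exponentially, uniformly in $a$, and $\Lambda_a\to\Lambda_0=\Lambda$ as $a\to0$. Comparison with $x=0$ shows that $\mathcal E=O(1+|y|^2)$ at every maximizer. These bounds justify the expectations below.

Every admissible input satisfies
$$I(X;Y)\le E\log\frac{p(Y|X)}{q_0(Y)}\le\Lambda+\beta E|X|^2\le\Lambda+n/2 .$$

### 2.3 The input and its power

By the theorems of Sard and Fubini, almost every $a$ has the following property: for almost every $y$, all critical points of $\ell_a(\cdot,y)$ are nondegenerate. We let $a\to0$ through such values, and $o(1)$ refers to this limit.

Choose a measurable maximizer $\hat x(y)$ of $\ell_a(\cdot,y)$. By the implicit function theorem, countably many graphs of smooth functions of $y$ cover the nondegenerate critical pairs. So, after discarding a null set, we can partition $\mathbb R^n$ into countably many measurable pieces, on each of which $\hat x$ agrees with one such function. Derivatives are taken along that function, and the area formula is applied piece by piece.

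Write $u(y)$ for the value of $u$ at $(\hat x(y),y)$. Let
$$Y^*\sim q_a,\qquad X=\hat x(Y^*),\qquad U=u(Y^*).$$

For $s\ge1$ we have $K(x)/s^2\preceq K(x/s)\preceq K(x)$, so $p(y/s\,|\,x/s)\ge p(y|x)$. Therefore
$$g_a(y/s)\ge g_a(y)+\beta(1-s^{-2})|\hat x(y)|^2-(1-s^{-1})|a||\hat x(y)|.$$
Exponentiating, integrating and applying Jensen's inequality gives
$$n\log s\ge\beta(1-s^{-2})E|X|^2-(1-s^{-1})|a|\,E|X|.$$
Letting $s\downarrow1$ gives $n\ge2\beta E|X|^2-|a|E|X|$. Thus
$$E|X|^2\le P+o(1). \tag{4}$$

Let $Y$ be the channel output for the input $X$. Since $h(Y^*)=\Lambda_a-Eg_a(Y^*)$, equation (3) gives
$$h(Y^*)-h(Y|X)\ge\Lambda-\tfrac n2+\tfrac12E|U|^2-o(1). \tag{5}$$

### 2.4 Comparing the two outputs

Let $G$ be a $k\times(k+1)$ standard Gaussian matrix, independent of $Y^*$. Define
$$\omega(u)=\frac{(1,u)}{\sqrt{1+|u|^2}},\qquad F_G(y)=\bar H\hat x(y)+L(\hat x(y))\,G\,\omega(u(y)).$$
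Since $\omega$ is a unit vector, $G\omega(U)$ is standard Gaussian and independent of $Y^*$. We may therefore take $Y=F_G(Y^*)$. Let $J_G=\det DF_G$.

**The Jacobian is rarely small.** Fix $y$, and put $u_0=u(y)$ and $\gamma=\sqrt{1+|u_0|^2}$. The function $G\mapsto J_G(y)$ is a polynomial of degree at most $n$. Set
$$G_0=\big[-|u_0|^2u_0/\gamma,\ \ \gamma I_k+u_0u_0^{\mathsf T}/\gamma\big].$$
Then $G_0(1,u)$ is the first-order Taylor polynomial of $u\sqrt{1+|u|^2}$ at $u_0$. Hence $G_0\omega(u)=u+O(|u-u_0|^2)$. By (3), $F_{G_0}$ agrees with the identity to first order at $y$, so $J_{G_0}(y)=1$.

We have $|G_0|^2\le(4k+1)\gamma^4$ and $k\ge2$. Lemma 1 with $\kappa=k(k+1)$ gives
$$E_G\log^+\frac1{|J_G(y)|}\le n\log\big(10k(1+|u(y)|^2)\big). \tag{6}$$

**The map has bounded multiplicity.** Fix $G$ and $y'$. Each $y$ with $F_G(y)=y'$ gives a solution $(x,v,\lambda)$, with $x=\hat x(y)$ and $\lambda>0$, of the square polynomial system
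$$\det K\cdot\Big[(\bar H^{\mathsf T}v)_i+\tfrac12v^{\mathsf T}(\partial_iK)v-2\beta x_i+a_i\Big]=\tfrac12\partial_i\det K\qquad(1\le i\le l),$$
$$\lambda^2(1+v^{\mathsf T}Kv)=1,\qquad \bar Hx+\lambda LG(1,L^{\mathsf T}v)=y' .$$
Here $K=K(x)$ and $L=L(x)$. The first $l$ equations say that $\nabla_x\ell_a=0$. Distinct $y$ give distinct solutions, because $y=\bar Hx+Kv$.

If $J_G(y)\ne0$, this solution is nonsingular. To see this, use the local coordinates $(x,y,\lambda)$ and linearize. By nondegeneracy, the first $l$ equations force $dx=D\hat x\,dy$. The next equation determines $d\lambda$. The last $n$ then read $DF_G\,dy=0$, so $dy=0$.

The three groups of equations have degrees at most $2n+3$, $6$ and $4$. By Bézout's theorem, $y'$ has at most
$$B=6\cdot4^n(2n+3)^l$$
preimages with $J_G\ne0$.

**Conclusion.** Let $p_Y$ be the density of $Y$. The area formula gives
$$E\,\frac{p_Y(Y)\min(1,|J_G(Y^*)|)}{q_a(Y^*)}\le E_G\int p_Y(F_G(y))\,|J_G(y)|\,dy\le B .$$
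By Jensen's inequality and (6),
$$h(Y)\ge h(Y^*)-nE\log\big(10k(1+|U|^2)\big)-\log B .$$
Combine this with (5) and the inequality $n\log(1+w)\le n\log(4n)+(1+w)/4-n$. We obtain
$$I(X;Y)\ge\Lambda-\Gamma+\tfrac14E|U|^2-o(1), \tag{7}$$
where
$$\Gamma=n\log\big(160n^2(l+1)\big)+l\log(2n+3)+\log6\le3N\log(6N).$$
The function $C$ is finite and concave on $(0,\infty)$, hence continuous. So (4) and (7) give $C(P)\ge\Lambda-\Gamma$. ∎

## 3. The corollaries

### Proof of Corollary 1

By (4), (7) and the upper bound, $E|U|^2\le4\Gamma+2n+o(1)$. Put $c_0=16\Gamma+8n$. By Markov's inequality, the event $\{|X|^2\le4P,\ |U|^2\le c_0\}$ has probability at least $\frac12-o(1)$. Define
$$V(P)=\int\max\big\{\det(2\pi K(x))^{-1/2}:\ |x|^2\le4P,\ |u(x,y)|^2\le c_0\big\}\,dy,$$
with $\max\emptyset=0$. It follows that
$$\tfrac12e^{\Lambda}\le V(P)\le e^{\Lambda+c_0/2+2n}.$$
Thus $C(P)=\log V(P)+O(1)$.

Now $V(P)$ is the volume of a semialgebraic set that depends semialgebraically on $P$. Comte, Lion and Rolin [18] proved that such a volume, when finite, is a polynomial in positive globally subanalytic functions of $P$ and their logarithms.

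For large $P$, each of these functions is a convergent Puiseux series. Its logarithm is a rational multiple of $\log P$ plus such a series. So $V(P)$ is a polynomial in $\log P$ whose coefficients are Puiseux series. Since $V>0$, its leading term gives $V(P)\sim cP^d(\log P)^{d'}$, with $d$ rational and $d'$ a nonnegative integer. Finally, $d\ge0$ because $C\ge0$. ∎

**Example.** Let $w_1,w_2$ be independent $\mathcal{CN}(0,1)$ variables, and consider
$$Y=(x_2,\ \ x_1+w_1x_2,\ \ w_1x_3+w_2x_2)+Z .$$
Put $b=1+|x_2|^2$ and $c=1+|x_3|^2$. The complex output covariance has determinant $b^2+c-1$. Inputs with $b$ and $c$ in given dyadic ranges reach an output volume of order $Pb(b+c)$. Restricted to these inputs, the integral $V(P)$ has order
$$Pb(b+c)/(b^2+c).$$
The maximum over $b,c=O(P)$ has order $P^{3/2}$, attained at $b=\sqrt P$, $c=P$. There are $O(\log^2P)$ ranges, so $d=3/2$. Thus the pre-log of a complex channel need not be a difference of complex dimensions.

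### Proof of Corollary 2

In complex notation, with $n_r$ receive antennas, the integrand of $\Lambda$ is the maximum over $x$ of $e^{-\mathcal E}/\det(\pi K(x))$. Here
$$K(x)=I+(x^*\Psi x)\Sigma,\qquad \mathcal E=(y-\bar Hx)^*K(x)^{-1}(y-\bar Hx)+n_r|x|^2/P .$$
Put $A_j=K_j+\bar H\Phi_j\bar H^*$. By Theorem 1, it suffices to show that
$$\Lambda=\log\sum_j\frac{\det A_j}{\det K_j}+O(N\log N).$$

*Lower bound.* Let $x_0=0$. For $j\ge1$, let $x_j$ be a top eigenvector of $\Psi$ scaled so that $x_j^*\Psi x_j=4\cdot2^j$. For $|a|^2+|b|^2\le1$, set
$$x=x_j+\Phi_j^{1/2}a,\qquad y=\bar Hx+K_j^{1/2}b .$$
Then $|x|^2\le9P$ and $K_j/2\preceq K(x)\preceq9K_j$. These $y$ fill an ellipsoid $E_j$ of volume $\pi^{n_r}\det A_j/n_r!$, on which the integrand is at least $e^{-O(N)}/\det K_j$.

Since $\det K_{j+1}\ge\frac32\det K_j$,
$$\max_j\frac{1_{E_j}}{\det K_j}\ge\frac13\sum_j\frac{1_{E_j}}{\det K_j}.$$
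Integrating gives the lower bound.

*Upper bound.* Given $x$, let $j\le j_0$ be the least index with $x^*\Psi x\le2^j$, or $j=j_0$ if there is none. With $s=1+2\mathcal E$, we have $x^*\Psi x\le s2^j$ and $K_j/2\preceq K(x)\preceq sK_j$. Hence
$$y^*A_j^{-1}y\le(y-\bar Hx)^*K_j^{-1}(y-\bar Hx)+x^*\Phi_j^{-1}x\le s\mathcal E+\mathcal E+s\le2(1+\mathcal E)^2 .$$
So the integrand is at most
$$e^{O(N)}\sum_j\frac{\exp\big(-(y^*A_j^{-1}y/2)^{1/2}\big)}{\det K_j}.$$
The $j$th numerator integrates to $e^{O(N\log N)}\det A_j$. ∎

## 4. Theorem 2: achievability

From here on we use the notation of (2). Let $\mathcal P_j$ be the space of polynomials of degree less than $j$, with the coefficient norm. For a $T\times q$ matrix $A$ with rows $A_k$ and a polynomial column vector $s$, put
$$A\cdot s=(A_ks(z_k))_{k\le T}\in\mathbb C^T .$$
Let $B_j(A):\mathcal P_j^q\to\mathbb C^T$ be the map $s\mapsto A\cdot s$. The noiseless output is $S=X\cdot H$, taken column by column, and
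$$S\cdot s=X\cdot(Hs). \tag{8}$$
For a set of polynomial vectors, $\operatorname{rk}$ denotes the dimension of its span over the field $\mathbb C(z)$.

We use two facts about minimal polynomial bases.

- **Forney [19].** A minimal basis $(s_i)$ is linearly independent at every $z\in\mathbb C$. Every polynomial vector in its $\mathbb C(z)$-span has the form $\sum c_is_i$ with polynomial $c_i$, and has degree $\max_i(\deg c_i+\deg s_i)$.
- **De Terán, Dopico, Mackey and Van Dooren [20].** Any two lists of nonnegative integers with equal sums are the degrees of a pair of dual minimal bases.

So, for $1\le m<R$, there is an $m\times R$ polynomial matrix $H^\circ$ with two properties. Its rows form a minimal basis with all degrees $Q-1$. Its right kernel has a minimal basis $s_1,\dots,s_{R-m}$ with degrees $f_1,\dots,f_{R-m}$.

Use $m\ge1$ transmit antennas. We claim that the differential of $(X,H)\mapsto X\cdot H$ has rank at least $\ell=d_m+RmQ$ at some point. For $m=R$ we have $\ell=RT$, and $H=I$ works.

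For $m<R$, let the columns of $X^\circ$ be the indicators of a partition of the tones into $m$ sets whose sizes differ by at most one. By polynomial interpolation, $B_j(X^\circ)$ has rank $\min(T,mj)$. The differential at $(X^\circ,H^\circ)$ is
$$(\dot X,\dot H)\mapsto\dot X\cdot H^\circ+X^\circ\cdot\dot H .$$
The first term fills a space of dimension $mT$, which is killed by the map $\Delta\mapsto(\Delta\cdot s_i)_i$. That map sends the second term to $(X^\circ\cdot(\dot Hs_i))_i$.

The kernel of $\dot H\mapsto(\dot Hs_i)_i\in\bigoplus_i\mathcal P^m_{Q+f_i}$ consists of the matrices $AH^\circ$ with $A$ constant, by Forney's degree formula. Since $mRQ-m^2=m\sum_i(Q+f_i)$, this map is onto. The rank of the differential is therefore at least
$$mT+\sum_i\min\{T,m(Q+f_i)\}=\ell .$$

Take $X$ with i.i.d. Gaussian entries and total power one, and transmit $\sqrt PX$. Some $\ell\times\ell$ Jacobian minor is a nonzero polynomial, and $(X,H)$ has a density. Hence some $\ell$ entries of $S$ have a joint density.

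Condition on the event that this density, evaluated at those entries, is at most $c$. On this event their differential entropy is bounded below, and its probability tends to one as $c\to\infty$. This gives $I(S;Y)\ge(\ell-o(1))\log P$. Also $I(S;Y|X)\le RmQ\log P+O(1)$, by the Gaussian entropy bound. Subtracting,
$$I(X;Y)\ge(d_m-o(1))\log P .\qquad∎$$

## 5. Theorem 2: converse

Inputs may depend on $P$ and approach degenerate matrices at several different rates. The example in Section 3 shows that such inputs can matter. We therefore bound the information gained at each noise level separately.

### Step 1. Normalizing the input

Write $Y_t=e^{t/2}S+W$. For integers $\tau\ge0$, let $F(\tau)$ be the supremum of $I(X;Y_\tau)$ over inputs satisfying $1/e\le|X_k|\le1$ for all $k$. It suffices to prove
$$\limsup_{\tau\to\infty}F(\tau)/\tau\le D. \tag{9}$$

Indeed, take any input of power $P$ and reveal the integers $a_k=\lceil\log^+|X_k|\rceil$ to the receiver. Their means are $O(\log P)$, so this costs $O(\log\log P)$. Tones with $a_k=0$ contribute $O(1)$.

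Replace $X_k$ by a fixed unit vector on those tones, and by $e^{-a_k}X_k$ on the others. The original outputs on the other tones are a degraded version of $Y_\tau$ for this new input, with $\tau=2\max_ka_k$. Since $E\tau\le2+\log(1+P)$, (9) implies the converse.

### Step 2. Auxiliary antennas

For $0\le m<R$, put $g_m=\lfloor m(Q-1)/(R-m)\rfloor$. Call $m$ *small* if $m<R$ and $m(Q+g_m+1)\le T$. The small integers form an initial segment containing $0$. For small $m$, every term $T-m(Q+f_i)$ is nonnegative, so
$$d_m=m(T-m). \tag{10}$$

Choose $\tau_\nu\ge\nu^4$ and normalized inputs $X_\nu$ that attain the limit superior in (9). Let $\sigma_1\ge\dots\ge\sigma_{MQ}$ be the singular values of $B_Q(X_\nu)$, padded with zeros. Let $V_\nu$ be a corresponding orthonormal basis of right singular vectors, chosen measurably.

By compactness and Skorokhod's representation theorem, we may assume that $(X_\nu,V_\nu)\to(X,V)$ almost surely. For $0\le r\le MQ$, let $K^{(r)}\subset\mathcal P_Q^M$ be the span of the last $MQ-r$ vectors of $V$. Put
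$$m(r)=M-\operatorname{rk}K^{(r)} .$$
This is nondecreasing in $r$, and $m(0)=0$.

Let $r^*$ be the least $r$ for which $m(r)$ is not small. Let $J$ be $\lfloor-2\log\sigma_{r^*}\rfloor$, truncated to $[0,\tau_\nu]$. If there is no such $r$, put $J=\tau_\nu$. We often omit the index $\nu$.

Add $MQ$ auxiliary receive antennas, with independent standard Gaussian taps and noises. All taps and noises are taken independent of the input variables above. At level $t$, the auxiliary antennas are *active* exactly when $t<J$. The original antennas are always active.

Almost surely, the following two properties hold.

**(G1)** The columns of the enlarged tap matrix span $\mathcal P_Q^M$.

**(G2)** For the original tap matrix $H$ and each $r$ with $1\le m=m(r)<R$, no nonzero $s\in\mathcal P^R_{g_m}$ has $Hs$ in the $\mathbb C(z)$-span of $K^{(r)}$.

Property (G1) is clear. For fixed $K^{(r)}$, property (G2) says that a linear map depending linearly on $H$ is injective. It therefore fails only on an algebraic set of matrices $H$.

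This set is proper. Choose $m$ coordinate vectors that complement the $\mathbb C(z)$-span of $K^{(r)}$. Put $H^\circ$ in the corresponding rows and zeros in the others. This matrix satisfies (G2), because $H^\circ$ has no nonzero kernel vector of degree less than $g_m$. Since $H$ has a density and is independent of $V$, (G2) holds almost surely.

### Step 3. Reduction to an estimation error

For the original antennas, uniformly in the input and in $t$,
$$I(S;Y_t\,|\,X_\nu=x)=R\sum_i\log(1+e^t\sigma_i^2)+O(1). \tag{11}$$
The upper bound is the Gaussian entropy bound. For the lower bound, the law of $H$ has finite relative entropy with respect to the standard Gaussian law. By data processing, the same constant bounds the relative entropy between the corresponding output laws. This gives the required lower bound on $h(Y_t|X_\nu=x)$. Formula (11) also holds for the enlarged output $Y_t^+$, with $R+MQ$ in place of $R$.

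Revealing $J$ costs at most $\log(\tau+1)$. Conditionally on $J=j$,
$$I(X_\nu;Y_\tau)\le I(X_\nu;Y_j^+)+\big[I(X_\nu;Y_\tau)-I(X_\nu;Y_j)\big]. \tag{12}$$
Each term has the form $I(S;Y_t)-I(S;Y_t|X_\nu)$. At $t=0$, both $I(S;Y_t)$ and the sum in (11) are $O(1)$. The I-MMSE identity [16] states that
$$\frac d{dt}I(S;Y_t)=E\big|W-E[W|Y_t]\big|^2 .$$

Now let $t=\tau_\nu\xi$, where $\xi$ is uniform on $(0,1)$ and independent of everything else. Let $\tilde R$ be the number of active antennas. From now on $H$, $S=S_\nu$, $W$ and $Y=Y_t$ consist of the active columns. Put
$$\varepsilon=W-E[W\,|\,Y,t,J].$$
Writing the terms of (12) as integrals over $t$ and using (11), we obtain
$$\frac{I(X_\nu;Y_\tau)}{\tau}\le E|\varepsilon|^2-E\Big[\tilde R\sum_i\frac{e^t\sigma_i^2}{1+e^t\sigma_i^2}\Big]+o(1). \tag{13}$$

Put $\delta=e^{-\sqrt\tau}$. Call a matrix *separated* if it has no singular value in $(\delta,1/\delta)$. For any $\sigma$ independent of $t$, the probability that $e^{t/2}\sigma\in(\delta,1/\delta)$ is at most $4/\sqrt\tau$.

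Apply this bound to both possible sets of active antennas and use the Borel–Cantelli lemma. Almost surely, for all large $\nu$, the matrices
$$e^{t/2}B_Q(X_\nu)\qquad\text{and}\qquad A_j=e^{t/2}B_j(S)\quad(1\le j\le MQ+1)$$
are separated.

Let $r$ be the number of indices $i$ with $e^{t/2}\sigma_i>1$. Separation has two consequences. First, the subtracted term in (13) is $E[\tilde Rr]+o(1)$. Second, almost surely for large $\nu$,
$$\text{the auxiliary antennas are active}\iff m(r)\text{ is small}. \tag{14}$$
It remains to prove
$$E|\varepsilon|^2\le E[\tilde Rr]+D+o(1). \tag{15}$$

### Step 4. Linear constraints on the error

For a matrix $A$, let $A^\sharp$ be the part of its singular value decomposition with singular values greater than one. Let $P_j$ and $P_j'$ be the orthogonal projections onto $\ker A_j^\sharp$ and $(\operatorname{range}A_j^\sharp)^\perp$. Define a linear map on $\mathbb C^{T\times\tilde R}$ by
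$$\Theta_\nu(\Delta)=\big(P_j'B_j(\Delta)P_j\big)_{j\le MQ+1}.$$

Draw $W'$ from the conditional law of $W$ given $(Y,t,J)$, conditionally independently of all other variables. Put $\Delta_\nu=W-W'$. Then $\varepsilon$ is the conditional expectation of $\Delta_\nu$ given the original variables, and $E|\Delta_\nu|^4$ is bounded.

Let $S'=e^{-t/2}(Y-W')$. The triple $(S',t,J)$ has the same law as $(S,t,J)$. Hence
$$A':=e^{t/2}B_j(S')=A_j+B_j(\Delta_\nu)$$
is also separated with probability tending to one.

We have $A'^\sharp=A'(A'^\sharp)^\dagger A'$, where $\dagger$ denotes the pseudoinverse. When both matrices are separated, $\|(A'^\sharp)^\dagger\|\le\delta$, and both $\|P_j'A'\|$ and $\|A'P_j\|$ are at most $\delta+\|B_j(\Delta_\nu)\|$. Writing $B_j(\Delta_\nu)=A'^\sharp+(A'-A'^\sharp)-A_j$, we get
$$\|P_j'B_j(\Delta_\nu)P_j\|\le\delta\big(\delta+\|B_j(\Delta_\nu)\|\big)^2+2\delta .$$
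Therefore
$$\Theta_\nu(\Delta_\nu)\to0\quad\text{in probability}. \tag{16}$$

### Step 5. Counting the constraints

**Lemma 2.** Almost surely the following holds. Along any subsequence on which $r$ and $\tilde R$ are constant and all the projections $P_j,P_j'$ converge, the limit $\Theta$ of $\Theta_\nu$ satisfies
$$\operatorname{rank}\Theta\ge\tilde R(T-r)-D .$$

*Proof.* Fix an outcome for which the almost sure statements above hold. Put $K=K^{(r)}$ and $m=m(r)$. Let $\mathcal K_j$ and $\mathcal V_j$ be the limits of $\ker A_j^\sharp$ and $\operatorname{range}A_j^\sharp$. Then $\dim\mathcal V_j=\operatorname{codim}\mathcal K_j$, and
$$\ker\Theta=\{\Delta:\ \Delta\cdot s\in\mathcal V_j\text{ for all }j\text{ and all }s\in\mathcal K_j\}.$$
By separation, $\mathcal K_j$ is exactly the set of limits of sequences $s_\nu\in\mathcal P_j^{\tilde R}$ with $e^{t/2}S_\nu\cdot s_\nu\to0$. In particular $\mathcal K_1\subset\mathcal K_2$.

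*Dimension bounds.* Choose $m$ coordinate vectors that complement the $\mathbb C(z)$-span of $K$. They generate a copy of $\mathcal P_Q^m$ meeting $K$ only in $0$. Thus
$$\theta:=r-mQ\ge0 .$$

Let $U_g=K+zK+\dots+z^gK\subset\mathcal P^M_{Q+g}$. For generic $\zeta\in\mathbb C$, evaluation at $\zeta$ has rank $M-m$ on $K$ and kills $(z-\zeta)U_g$. Hence $\dim U_{g+1}\ge\dim U_g+M-m$, and so $\operatorname{codim}U_g\le r+mg$.

Choose a basis of $U_g$ consisting of vectors $z^iv$, with $v$ among the last $MQ-r$ vectors of $V$. Replace each $v$ by the corresponding vector of $V_\nu$. This gives subspaces $U_{g,\nu}\to U_g$ on which $e^{t/2}B_{Q+g}(X_\nu)$ tends to zero.

The subspace $\{s\in\mathcal P^{\tilde R}_{g+1}:Hs\in U_{g,\nu}\}$ has codimension at most $r+mg$. By (8), $A_{g+1}$ tends to zero on it. Put
$$N_g=\{s\in\mathcal K_{g+1}:Hs\in U_g\}.$$
Taking a subsequential limit shows that, for $0\le g\le MQ$,
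$$\dim N_g\ge\tilde R(g+1)-r-mg,\qquad\dim\mathcal V_{g+1}\le r+mg. \tag{17}$$

*Case A: $m$ is small.* By (14) and (G1), the columns of $H$ span $\mathcal P_Q^M$. So the space of constant vectors $s$ with $Hs\in K$ has dimension $\tilde R-r$. By (17) it equals $N_0$. Thus $HN_0=K$.

After a constant change of columns, $H=[I,zI,\dots,z^{Q-1}I,0]$. The kernel of this matrix over $\mathbb C(z)$ is spanned by vectors of degree at most one, and these lie in $\mathcal K_2$ by (8). Since also $N_0\subset\mathcal K_2$,
$$\operatorname{rk}\mathcal K_2\ge(\tilde R-M)+(M-m)=\tilde R-m .$$

Now choose constant coordinates in which $N_0$ is spanned by the last $\tilde R-r$ coordinate vectors. There are $s_1,\dots,s_{r-m}\in\mathcal K_2$ and $r-m$ of the first $r$ coordinates on which these vectors form a nonsingular square matrix pencil. By the generalized Schur decomposition, constant changes of basis make this pencil triangular. Its diagonal entries $\lambda_i(z)$ are nonzero polynomials of degree at most one.

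Multiplication by $(\lambda_i(z_k))_k$ maps $\mathbb C^T$ onto $\mathbb C^T/\mathcal V_2$. Indeed, $\lambda_i$ vanishes on at most one tone, so the image in $\mathbb C^T$ is everything or a coordinate hyperplane. The space $\mathcal V_2$ lies in no coordinate hyperplane. It contains the columns of $X\cdot H$, and every row $X_kH(z_k)$ is nonzero because $X_k\ne0$ and $H(z_k)$ has rank $M$.

Consider the map that sends $\Delta$ to its last $\tilde R-r$ columns modulo $\mathcal V_1$, together with the vectors $\Delta\cdot s_i$ modulo $\mathcal V_2$. By back-substitution it is onto, and it vanishes on $\ker\Theta$. By (17),
$$\operatorname{rank}\Theta\ge(\tilde R-r)(T-r)+(r-m)(T-r-m)=\tilde R(T-r)-m(T-m).$$
By (10), $m(T-m)\le D$.

*Case B: $m<R$ and $m$ is not small.* Here $\tilde R=R$ by (14). Put
$$g=g_m,\qquad b=\big(T-m(Q+g)\big)^+,\qquad c=(R-m)(g+1)-m(Q-1).$$
Exactly $c$ of the $f_i$ equal $g$, and the others equal $g+1$. Also $b<m$, since $m$ is not small. Thus
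$$d_m=R(T-mQ)-bc,\qquad b+c\le R .$$
By (17), $\dim N_g\ge c-\theta$ and $\dim(\mathbb C^T/\mathcal V_{g+1})\ge(b-\theta)^+$.

Evaluation at each tone is injective on $N_g$. Indeed, suppose $s\in N_g$ and $s(z_k)=0$. Then $s/(z-z_k)$ lies in $\mathcal P_g^R$, and $H$ maps it into the $\mathbb C(z)$-span of $K$. By (G2) it is zero.

So, for a basis $(s_i)$ of $N_g$, the vectors $\Delta\cdot s_i\in\mathbb C^T$ can be prescribed arbitrarily, by choosing the rows of $\Delta$ one at a time. Hence
$$\operatorname{rank}\Theta\ge(c-\theta)^+(b-\theta)^+\ge bc-R\theta=R(T-r)-d_m .$$

*Case C: $m\ge R$.* Here $\tilde R=R\le M$ and $r\ge RQ$. So $R(T-r)\le d_R\le D$, and the claim is trivial. ∎

### Step 6. Conclusion

Let $\kappa=\min(\tilde RT,\ \tilde Rr+D)$. Let $\Pi$ be the orthogonal projection onto the span of eigenvectors belonging to the $\kappa$ smallest eigenvalues of $\Theta_\nu^*\Theta_\nu$, chosen measurably.

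By Lemma 2 and compactness, almost surely the remaining eigenvalues are bounded away from zero for large $\nu$. So (16) gives $(I-\Pi)\Delta_\nu\to0$ in probability. The fourth-moment bound gives convergence in $L^2$. Taking conditional expectations, $(I-\Pi)\varepsilon\to0$ in $L^2$.

The projection $\Pi$ depends only on the input variables, the taps and $t$. These are independent of the noise, so $E|\Pi W|^2=E\kappa$. By the orthogonality principle,
$$E|\varepsilon|^2=\operatorname{Re}E\langle W,\varepsilon\rangle=\operatorname{Re}E\langle\Pi W,\varepsilon\rangle+o(1)\le\tfrac12E\kappa+\tfrac12E|\varepsilon|^2+o(1).$$
This proves (15), hence (9), and completes the proof of Theorem 2. ∎
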